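\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Det}{\operatorname{Det}}

\title{Structure constants to all wrapping orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the structure constant of one non-BPS and two half-BPS operators in planar $\mathcal N=4$ Super-Yang-Mills theory. Its hexagon expansion diverges when mirror magnons wrap the non-BPS operator. The divergences have so far been subtracted for a single wrapping, and the higher orders have been the subject of a conjecture. We carry out the subtraction for any number of magnons in the two bridges adjacent to the operator, at finite coupling and with the full $\mathfrak{su}(2|2)$ matrix part. The key step is to show that the contact terms involve only one eigenvalue of a transfer matrix. They can then be summed exactly. The divergences exponentiate, the mirror magnons acquire dressed one-body weights, and the norm is corrected by a Fredholm determinant. The result has the form conjectured by Basso, Georgoudis and Klemenchuk Sueiro for the normalization and adjacent factors. At the first order it reproduces the known L\"uscher formula and supplies the phase needed to make it real.
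\end{abstract}

\section{Introduction}\label{Intro}

Integrability has solved the spectral problem of planar $\mathcal N=4$ SYM for operators of any length. The finite size corrections were first obtained one wrapping at a time \cite{BJ}. They were then summed by the Thermodynamic Bethe Ansatz \cite{TBA}, which led to the Quantum Spectral Curve \cite{QSC}. For correlation functions the corresponding program is much less advanced.

Its starting point is the hexagon formalism \cite{BKV}, which builds a three point function from two hexagons by summing over mirror magnons on the three bridges between them. This sum is singular when two magnons on adjacent bridges have the same rapidity, since they can then form a loop around an operator \cite{BGKV}. Basso, Gon\c calves and Komatsu \cite{BGK} traced the singularity to the infinite volume of the mirror theory and absorbed it in the norm of the operator. They obtained the finite contact terms left by one wrapping magnon and matched the four loop Konishi structure constant. The multi-magnon problem, including the finiteness of the renormalized series, was left open.

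Building on this result and on its fishnet counterpart \cite{BCF}, Basso, Georgoudis and Klemenchuk Sueiro \cite{BGS} conjectured an all order answer. It is a product $\mathcal N\mathcal A\mathcal B$ of a normalization, a sum over the two bridges adjacent to the non-BPS operator, and a sum over the opposite bridge, each dressed with TBA data. The conjecture has passed many tests, and it underlies the recent seven loop and finite coupling results of Ekhammar, Georgoudis and Gromov \cite{EGG}. To our knowledge it has not been derived beyond the first wrapping. The closest multi-magnon computation is that of Ferrando, Komatsu, Lefundes and Serban \cite{FKLS}, who evaluated the contact terms of up to three magnons for protected operators in an $\mathcal N=2$ orbifold. The main obstacle is the matrix part, a network of $SU(2|2)$ S-matrices that must be differentiated many times.

In this paper we remove this obstacle and sum the contact terms to all orders. For an $\mathfrak{sl}(2)$ operator with Bethe roots $\bz$, and for a long opposite bridge, we obtain
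\beq\label{main}
\left(\frac{C^{\bullet\circ\circ}}{C^{\circ\circ\circ}}\right)^2
=\frac{\mu(\bz)H_<(\bz)}{G}\times
\frac{H(\bz,\rho)\,H(\rho,\rho)^{1/2}}{\Det(1-\mathcal D)}\times
\mathcal A[W_{12},W_{31}]^2\, .
\eeq
The first factor is the usual ratio of the hexagon measure to the Gaudin determinant. The second is the partition function of the wrapping magnons, whose density $\rho=\log(1+Y)$ solves a closed equation. The third is the hexagon series with its poles displaced and its weights dressed. All of them are defined below.

The derivation has three steps. We regularize the square of the structure constant by joining two pairs of pants through a long tube. This doubling was suggested in \cite{BGS,Btalk} and implemented on a genus two surface in \cite{FKLS}. Next we show that the contact terms see a single eigenvalue of a crossed channel transfer matrix, of the kind familiar from the thermodynamics of spin chains \cite{QTM}. This is the new ingredient, and it is exact at each order, with no thermodynamic limit or string hypothesis. Finally we sum the resulting abelian series by combining sine kernel asymptotics with Lagrange inversion. We borrow this last strategy from the work on the XXZ chain and the Bose gas in \cite{KKMST,KMS}.

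We should say what is and is not derived. We work within the hexagon rules, order by order in the number of mirror magnons, and do not study the convergence of the series. The first factor in (\ref{main}) is taken from \cite{BGK}. The opposite bridge is left empty, so we obtain $\mathcal N\mathcal A$ but not $\mathcal B$. The derivation makes no use of the TBA. To compare with \cite{BGS} one must identify our $Y$ with the TBA solution, which we check through double wrapping and support at higher orders only by a thermodynamic argument.

The paper is organized as follows. Section \ref{Sect2} reviews the hexagon series. Section \ref{Sect3} introduces the regulator and isolates the terms that survive at large volume. In Section \ref{Sect4} we evaluate and sum them, and extend the result to other states. We compare with earlier work in Section \ref{Sect5} and conclude in Section \ref{Sect6}. Three appendices contain the technical steps.

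\section{Hexagons and mirror magnons}\label{Sect2}

The operator $\mathcal O_1\sim\mathrm{tr}\,D^MZ^L$ has distinct Bethe roots $\bz=\{z_1,\dots,z_M\}$, while $\mathcal O_2$ and $\mathcal O_3$ are half-BPS. The adjacent bridges have lengths $\ell_{12}+\ell_{31}=L$, and we send $\ell_{23}\to\infty$.

\subsection{Ingredients}

A mirror magnon carries a bound state label $a\geqslant1$ and a momentum $k$. We denote the pair by a single letter $u$, and write $u-v$ for a difference of momenta and
\beq
\int du\equiv\sum_{a\geqslant1}\int\frac{dk}{2\pi}\, ,\qquad \partial_u\equiv\frac{\partial}{\partial k}\, .
\eeq
Using momenta instead of rapidities is only a convenience, since the measure and kernels below transform as differential forms. The mirror energy is $E(u)$. Under continuation to a real magnon of momentum $p$ and energy $\omega$, one has $e^{-\ell E}\to e^{i\ell p}$ and $e^{-iRk}\to e^{-R\omega}$. A function of sets means the product over their elements, except for $k,E,p,\omega$, which are summed.

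Let $h(u,v)$ be the dynamical hexagon factor and $\mu(u)$ the measure \cite{BKV,BGK}. They obey
\beq\label{hprop}
\frac{h(u,v)}{h(v,u)}=S(u,v)\, ,\qquad h(u,v)\simeq i\mu(u)\,(u-v)\quad\text{as } v\to u\, ,
\eeq
where the zero occurs for equal bound state labels. Here $S$ is the scalar part of the S-matrix, and $S(u,u)=-1$. We set
\beq
H(u,v)=h(u,v)h(v,u)\, ,\qquad H_<(\bu)=\prod_{i<j}H(u_i,u_j)\, .
\eeq

The full S-matrix is $S\,\cS\otimes\cS$, where $\cS_{uv}$ is the $SU(2|2)$ S-matrix on $V_u\otimes V_v$ \cite{Beisert,ALT}. We use the string frame and the conventions of \cite{BGK}, in which $\cS=1$ on the top components $\psi_1$, and these count as even in all supertraces. The matrix $\cS$ satisfies the Yang-Baxter equation, together with
\beq\label{Sprop}
\cS_{uv}\cS_{vu}=1\, ,\qquad \cS_{uv}\big|_{v=u}=\text{graded permutation}\, .
\eeq
The transfer matrix $\str_u\cS_{u\bz}$ has eigenvalue $T(u)$ on the state $\Omega=\psi_1^{\otimes M}$, with $T(z_j)=1$. The asymptotic $Y$ function is
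\beq
Y^\circ(u)=e^{-LE(u)}S(u,\bz)\,T(u)^2\, .
\eeq

All these functions are analytic in a strip around the real mirror line, where $h$ has no other zero than (\ref{hprop}). We take $T\neq0$ on this line.\footnote{If $T$ has real zeros, the variables $w_c$ of Section \ref{Sect4} can be integrated along a nearby parallel line that avoids them.} To avoid discussing large momenta, we keep finitely many bound states and replace $E$ by $E+\epsilon k^2$ in the propagation factors. Our identities hold for every value of these cutoffs, which we leave implicit.

\subsection{The bare series and its divergences}

For two weights $W_{12}$ and $W_{31}$, define
\beq\label{Aseries}
\begin{aligned}
\mathcal A[W_{12},W_{31}]=\sum_{n,m\geqslant0}\frac1{n!\,m!}\int_{\mathbb R+i0}\!d^n\bu\int_{\mathcal C}d^m\bv\;
&\mu(\bu)\mu(\bv)\,e^{-\ell_{12}E(\bu)-\ell_{31}E(\bv)}\\
&\times W_{12}(\bu)W_{31}(\bv)\,\frac{H_<(\bu)H_<(\bv)}{H(\bu,\bv)}\, .
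\end{aligned}
\eeq
The contour $\mathcal C$ is the line $\mathbb R-i0$ together with, for $a=1$, small anticlockwise circles around the roots $z_j$ in the real kinematics. The bare hexagon series \cite{BGKV,BGK} is (\ref{Aseries}) without the $i0$'s and with
\beq\label{Wbare}
W^\circ_{12}(u)=T(u)\,h(u,\bz)\, ,\qquad W^\circ_{31}(v)=\frac{T(v)}{h(\bz,v)}\, .
\eeq
The circles generate the sum over partitions $\alpha\cup\bar\alpha=\bz$, as observed in \cite{JKKS,BGS}. By (\ref{hprop}), the residues at a subset $\bar\alpha$ give
\beq
a_{\alpha\bar\alpha}=(-1)^{|\bar\alpha|}\,\frac{e^{i\ell_{31}p(\bar\alpha)}}{h(\alpha,\bar\alpha)}\, .
\eeq
They also turn the $h$ factors of the other magnons into $h(u,\alpha)/h(\bar\alpha,u)$ and $h(v,\bar\alpha)/h(\alpha,v)$, as required.

The bare series is ill defined because $\mu(u)\mu(v)/H(u,v)\simeq1/(u-v)^2$. The remedy proposed in \cite{BGK} is to cut off the mirror volume at $R$ and divide by the excited state partition function $Z(R)$,
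\beq\label{ren}
\left(\frac{C^{\bullet\circ\circ}}{C^{\circ\circ\circ}}\right)^2=\frac{\mu(\bz)H_<(\bz)}{G}\,\lim_{R\to\infty}\frac{\mathcal G(R)}{Z(R)}\, ,\qquad
\log Z(R)=R\int du\,\log(1+Y(u))\, .
\eeq
Here $\mathcal G(R)$ is the regularized square of the series. The roots solve the exact Bethe equations $Y(z_j)=-1$, and $G$ is the Jacobian of these equations. We must now define $\mathcal G(R)$ for any number of magnons and compute the limit.

\section{Regularized gluing procedure}\label{Sect3}

\subsection{The long tube}

We join two copies of the pair of pants along the leg of $\mathcal O_1$, through a tube of length $R$. No boundary condition is then needed at the cutoff. The mirror lines $12$ and $31$ run along the tube and cut it into a front and a back face. Each face consists of a top and a bottom hexagon.

Let the two lines carry the magnons $\bu$ and $\bv$. On the front face we split them as $\bu_t\cup\bu_b$ and $\bv_t\cup\bv_b$, by the rule that splits a long Bethe state between two hexagons \cite{BKV,FKLS}. A magnon sent to the bottom is scattered through the others and acquires a phase $e^{\pm iRk}$. By the Watson equation, this divides the self-interactions of the two states by $h(\bu_t,\bu_b)$ and $h(\bv_b,\bv_t)$. The top hexagon contributes the transition factor $1/h(\bu_t,\bv_t)$. The bottom one is its image under a half turn and contributes $1/h(\bv_b,\bu_b)$. The back face is obtained by exchanging $\bu$ and $\bv$, with an independent splitting that we mark with primes. The dynamical factors multiply to
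\beq\label{faces}
H_<(\bu)H_<(\bv)\times
\frac{e^{iR(k(\bu_b)-k(\bv_b))}}{h(\bu_t\cup\bv_b,\ \bu_b\cup\bv_t)}\times
\frac{e^{iR(k(\bv'_b)-k(\bu'_b))}}{h(\bv'_t\cup\bu'_b,\ \bv'_b\cup\bu'_t)}\, .
\eeq

Each face is regular at $u=v$ once the splittings are summed. The pole $1/h(u,v)$ from a pair at the top cancels the pole $e^{iR(u-v)}/h(v,u)$ from the same pair at the bottom. Indeed, the remaining dynamical factors agree at $u=v$, and so do the flavor tensors, by (\ref{Sprop}). For one pair this is the replacement $1/(u-v)\to(1-e^{iR(u-v)})/(u-v)$ used in \cite{BGK}.

We sort the magnons into four classes according to the hexagons they touch:
\beq\label{classes}
\begin{array}{c|cccc}
(\text{front},\text{back})&(t,t)&(b,b)&(t,b)&(b,t)\\\hline
\text{line }12&X_1&X_2&Q&P\\
\text{line }31&X_2&X_1&P&Q
\end{array}
\eeq
The magnons in $X=X_1\cup X_2$ stay on one pair of pants, and we call them bulk magnons. Those in $P$ and $Q$ extend along the tube. The amplitude is\footnote{The signs in the splitting rule are fixed by the cancellation of the poles and by the signs in (\ref{Aseries}), up to a factor $-1$ for each mirror magnon in $P\cup Q$. This factor drops out, since only terms with an even number of such magnons will survive.}
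\beq\label{G}
\begin{aligned}
\mathcal G(R)=\sum_{n,m}\frac1{n!\,m!}\int d^n\bu\,d^m\bv\;&\mu(\bu)\mu(\bv)\,e^{-\ell_{12}E(\bu)-\ell_{31}E(\bv)}H_<(\bu)H_<(\bv)\\
&\times\sum_{\text{classes}}\frac{e^{iR(k(P)-k(Q))}\ \mathcal M}{H(X_1,X_2)\,h(X,P)\,h(Q,X)\,h(Q,P)^2}\, ,
\end{aligned}
\eeq
where $\mathcal M$ is the matrix part.

The real magnons also extend along the tube, and they are included in (\ref{G}) in the same way. We add the roots $\bz$ to the line $12$, in class $Q$, without integrating over them. We strip off their factor $\mu(\bz)H_<(\bz)$, which is already in (\ref{ren}), and their propagation factor $e^{-R\omega(\bz)}$. The sums over partitions on the two pairs of pants are generated by giving the bulk magnons of the line $31$ the circles of $\mathcal C$. Lastly, the state of interest is selected by fixing the Lorentz spin that flows through the tube to be that of $\Omega$. This completes the definition of the regulator.

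\subsection{The matrix part}

Consider the space of linear maps $\mathbb V=\mathrm{Hom}(V_P,V_Q)$ between the flavor spaces of the two classes, restricted to the maps that carry the charges of $\Omega$. For any magnon $u$, define an operator on $\mathbb V$ by
\beq\label{tdef}
t_u\Psi=\str_u\big[\cS_{uQ}\,\Psi\,\cS_{uP}^{-1}\big]\, ,\qquad \cS_{uQ}=\cdots\cS_{uq_2}\cS_{uq_1}\, ,
\eeq
where $q_1,q_2,\dots$ are the elements of $Q$, with the roots listed last. By the Yang-Baxter equation, conjugation by $\cS_{uv}$ under the trace exchanges $t_u$ and $t_v$, so these operators commute. For the same reason, reordering $P$ or $Q$ changes all the $t_u$ by a common similarity transformation.

We show in Appendix \ref{AppA} that the four hexagons and the S-matrices of the splitting combine into
\beq\label{M}
\mathcal M=\str_{\mathbb V}\Big[\Theta^2\prod_{u\in X}t_u\Big]\, ,\qquad \Theta=\prod_{y\in P}t_y\, .
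\eeq
When $P=\varnothing$ and $Q=\bz$, the space $\mathbb V$ is spanned by $\Omega$ and $\mathcal M=T(X)$. These terms give two copies of the bare integrand.

\subsection{The large volume limit}\label{largeR}

Since the integrand of (\ref{G}) is regular, we may move the $u$ contours slightly above the $v$ contours. Each term in the sum over classes is then well defined by itself. It has no poles between magnons of the same line, because the factors $H_<$ cancel them. The contours of each term can therefore be moved freely, as long as every $u$ stays above every $v$.

Keep the $u$'s of class $Q$ and the $v$'s of class $P$ very close to the real line. Move all other $u$'s to $\mathrm{Im}\,k=\delta$ and all other $v$'s to $\mathrm{Im}\,k=-\delta$, with $\delta>0$ fixed. Any term containing a $u$ of class $P$ or a $v$ of class $Q$ is now exponentially small in $R$.

We are left with $Q=\bx\cup\bz$ on the line $12$ and $P=\by$ on the line $31$. Suppose that $\bx$ and $\by$ contain different numbers of magnons with some label $a$. Shifting all of these magnons together by $\pm i\delta/2$ crosses no pole, and one of the two signs makes the term exponentially small. Hence only balanced configurations survive.

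From now on $\bu$ and $\bv$ denote the bulk magnons. In (\ref{G}), the interactions between bulk magnons on different pairs of pants cancel. Up to exponentially small terms, the integrand is thus $e^{i\ell_{12}p(\bz)}$ times two copies of the bare integrand, with the product of the $T$'s replaced by
\beq\label{wrap}
\begin{aligned}
\mathcal W=\sum_{n}\frac{1}{n!^2}\int\limits_{\mathrm{Im}\,x>\mathrm{Im}\,y}\!\!d^n\bx\,d^n\by\;
&\mu(\bx)\mu(\by)\,\frac{H_<(\bx)H_<(\by)}{H(\bx,\by)}\,e^{iR(k(\by)-k(\bx))}\,e^{-\ell_{12}E(\bx)-\ell_{31}E(\by)}\\
&\times S(\by,\bx)\,S(\by,\bz)\,\frac{H(\bz,\bx)}{H(\bz,\by)}\,\frac{h(\bu,\bx)\,h(\by,\bv)}{h(\bu,\by)\,h(\bx,\bv)}\;\mathcal M\, .
\end{aligned}
\eeq
We used $1/h(Q,P)^2=S(P,Q)/H(Q,P)$. All the wrapping effects are contained in $\mathcal W$.

\section{All order formula for structure constants}\label{Sect4}

\subsection{Contact terms}

In the strip $|\mathrm{Im}\,k|<\delta$, the only singularities of (\ref{wrap}) are those of the squared Cauchy determinant
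\beq
\Delta(\bx,\by)=\frac{\prod_{i<j}(x_i-x_j)^2(y_i-y_j)^2}{\prod_{i,j}(x_i-y_j)^2}\, ,
\eeq
in which only pairs with equal bound state labels are included. At large $R$ the integral localizes on configurations made of $N$ clusters. The cluster $c$ has $n_c$ magnons $x$ and $n_c$ magnons $y$ at a common point $w_c$, and it is differentiated exactly once. To implement the derivative we displace one $y$ in each cluster,
\beq\label{config}
\bx_c=\{w_c,\dots,w_c,w_c\}\, ,\qquad \by_c=\{w_c,\dots,w_c,w_c-i\eta_c\}\, .
\eeq

The precise statement is derived in Appendix \ref{AppB}. Let $F(\bx,\by)$ be symmetric in each set, analytic in the strip and rapidly decreasing. Then, up to terms exponentially small in $R$,
\beq\label{cluster}
\begin{aligned}
&\frac{(-1)^n}{n!^2}\int\limits_{\mathrm{Im}\,x>\mathrm{Im}\,y}\!\!d^n\bx\,d^n\by\;\Delta(\bx,\by)\,e^{iR(k(\by)-k(\bx))}F(\bx,\by)\\
&\quad=\sum_N\frac1{N!}\sum_{n_1+\dots+n_N=n}\int\prod_{c=1}^N\Big[\frac{(-1)^{n_c-1}}{n_c}\,dw_c\,\frac{\partial}{\partial\eta_c}\Big]
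\,F\,\exp\Big[R\sum_c\eta_c-\sum_{c\neq c'}\frac{\eta_c\eta_{c'}}{(w_c-w_{c'})^2}\Big]\bigg|_{\eta=0}.
\end{aligned}
\eeq
On the right, $F$ is evaluated on (\ref{config}). The last sum is over clusters with equal labels, and its double pole is integrated as a principal value. Only the term linear in every $\eta_c$ is needed, so we can work modulo all the $\eta_c^2$. We denote such equalities by $\equiv$.

It is convenient to collect the displacements in a density, $\rho(w)=\sum_c\eta_c\,\delta(w,w_c)$, where $\delta$ refers to the measure $\int dw$. For any function $\phi$ we have $\phi(\bx)/\phi(\by)\equiv\phi(\rho)$, with the notation
\beq\label{notation}
\phi(\rho):=\exp\Big[i\int dw\,\rho(w)\,\partial_w\log\phi(w)\Big]\, .
\eeq
This defines $h(u,\rho)$, $h(\rho,v)$, $S(u,\rho)$ and $H(\bz,\rho)$. Applied to both arguments, it gives
\beq
H(\rho,\rho)=\exp\Big[-\int dw\,dw'\,\rho(w)\rho(w')\,\partial_w\partial_{w'}\log H(w,w')\Big]\, ,
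\eeq
again with a principal value.

\subsection{Reduction to a single eigenvalue}\label{rankone}

We now show that the matrix part on (\ref{config}) takes an equally simple form,
\beq\label{abel}
\mathcal M\equiv\Lambda(\by;\rho)^2\,\Lambda(X;\rho)\, ,
\eeq
for a functional $\Lambda(u;\rho)$ which does not depend on the number of magnons.

The argument rests on two properties of a cluster $c$ at $\eta_c=0$, which hold whatever the other displacements are. List the cluster first in both $P$ and $Q$. Let $\mathbb V_c\subset\mathbb V$ be the subspace of maps $1_c\otimes\Psi'$ that act as the identity on it, and let $t'_u$ be the transfer matrix of the system with the cluster removed. On $\mathbb V_c$ the innermost S-matrices in (\ref{tdef}) cancel, so that
\beq\label{prop1}
t_u(1_c\otimes\Psi')=1_c\otimes t'_u\Psi'\, .
\eeq
Next, consider $\Theta_c=\prod_{y\in\by_c}t_y$. Its auxiliary space $\hat c$ is a copy of the cluster, and the innermost S-matrices are now permutations of $c$ and $\hat c$. They transfer the action of $\Psi$ from $c$ to $\hat c$,
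\beq\label{prop2}
\Theta_c\Psi=1_c\otimes\str_{\hat c}\big[\cS_{\hat cQ'}\,\Psi_{\hat c}\,\cS^{-1}_{\hat cP'}\big]\ \in\ \mathbb V_c\, ,
\eeq
where $P'$ and $Q'$ are the remaining magnons.

When all the $\eta$'s vanish, the same reasoning applies to all the clusters at once. The operator $\Theta=\prod_c\Theta_c$ then maps $\mathbb V$ into $1\otimes V_\bz$. The only vector there with the required charges is $1\otimes\Omega$. Thus $\Theta$ has rank one, with the nonzero eigenvalue $\prod_cT(w_c)^{n_c}$. For small $\eta$'s this eigenvalue stays simple, and its spectral projector $\Pi$ is analytic and commutes with every $t_u$. We define $\Lambda$ by
\beq
t_u\Pi=\Lambda(u)\,\Pi\, .
\eeq

By (\ref{prop1}), applied to a single pair, coincident magnons in $\bx$ and $\by$ can be deleted without changing $\Lambda$. So $\Lambda$ is independent of the sizes $n_c$, and it is independent of $w_c$ when $\eta_c=0$. Its multilinear terms therefore come from one functional,
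\beq\label{Lambda}
\Lambda(u;\rho)=T(u)+\sum_{N\geqslant1}\frac1{N!}\int d^N\mathbf w\;\rho(w_1)\cdots\rho(w_N)\,\Lambda_N(u;w_1,\dots,w_N)\, .
\eeq
The kernel $\Lambda_N=\partial_{\eta_1}\cdots\partial_{\eta_N}\Lambda(u)|_{\eta=0}$ is computed with $N$ clusters of size one, by finite dimensional perturbation theory. It is regular at coincident $w$'s, because the eigenvalue of $\Theta$ remains simple there.

It remains to dispose of the other eigenvalues. Knowing that they are $O(\eta)$ is not enough, since terms like $\eta_1\eta_2$ contribute to (\ref{cluster}). We need to treat the clusters one by one.

Assume first that $t'_{w_c}$ is invertible for each $c$. At $\eta_c=0$, equations (\ref{prop1}) and (\ref{prop2}) show that $\Theta_c$ maps $\mathbb V$ into $\mathbb V_c$ and is invertible on $\mathbb V_c$. Hence $\mathbb V=\mathbb V_c\oplus\ker\Theta_c$. Let $\Pi_c$ be the spectral projector of $\Theta_c$ on the eigenvalues that stay away from zero. It is analytic in the $\eta$'s and commutes with all the $t_u$. The operator $(1-\Pi_c)\Theta_c$ vanishes at $\eta_c=0$ for all small values of the other $\eta$'s, so it is divisible by $\eta_c$. It follows that
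\beq\label{square}
\Theta_c^2=\Pi_c\Theta_c^2+\big[(1-\Pi_c)\Theta_c\big]^2\equiv\Pi_c\Theta_c^2\, .
\eeq
At $\eta=0$, the operator $\Theta$ is invertible on the image of $\prod_c\Pi_c$ and vanishes on its kernel. This identifies $\prod_c\Pi_c$ with $\Pi$, and we conclude that
\beq\label{key}
\Theta^2\equiv\Pi\,\Theta^2\, .
\eeq
The invertibility assumption is removed by a continuity argument in Appendix \ref{AppC}. Inserting (\ref{key}) in (\ref{M}) gives (\ref{abel}).

The doubled geometry is essential here. It provides two powers of $\Theta_c$, while each cluster comes with only one derivative.

\subsection{Resummation}

We can now evaluate each factor of (\ref{wrap}) on the clusters.

The measure equals $\Delta(\bx,\by)$ times the same expression with $H$ replaced by $\hat H$, where $\hat H$ is $H$ with its double zero divided out. Since $\hat H(w,w)=\mu(w)^2$, this regular part is $\hat H(\rho,\rho)^{1/2}$. It combines with the double pole in (\ref{cluster}) into $H(\rho,\rho)^{1/2}$.

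Unitarity and $S(y,y)=-1$ imply $\prod_{i,j}S(y_i,y_j)=(-1)^n$. Therefore $S(\by,\bx)\equiv(-1)^nS(\by,\rho)$, which accounts for the sign in (\ref{cluster}). The propagation factors give $e^{-LE(\by)}\exp(-i\ell_{12}\int\rho\,\partial E)$.

Together with (\ref{abel}), the factors attached to a magnon $y$ then assemble into
\beq\label{Y}
Y(y;\rho)=e^{-LE(y)}\,S(y,\bz)\,S(y,\rho)\,\Lambda(y;\rho)^2\, .
\eeq
Their product is $\prod_cY(w_c;\rho)^{n_c}$ times $\exp(-i\int\rho\,\partial\log Y)$, the latter coming from the displaced magnons. The sums over the sizes $n_c$ produce logarithms, and we arrive at
\beq\label{Lagrange}
\mathcal W=\sum_N\frac1{N!}\int d^N\mathbf w\;\frac{\delta^N}{\delta\rho(w_1)\cdots\delta\rho(w_N)}\Big\{\Xi[\rho]\prod_{c=1}^N\log\big(1+Y(w_c;\rho)\big)\Big\}\bigg|_{\rho=0}\, ,
\eeq
with
\beq
\begin{aligned}
\Xi[\rho]={}&\exp\Big[\int dw\,\rho\,\big(R-i\ell_{12}\,\partial_wE-i\,\partial_w\log Y(w;\rho)\big)\Big]\\
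&\times H(\bz,\rho)\,H(\rho,\rho)^{1/2}\;\Lambda(\bu;\rho)\,h(\bu,\rho)\;\frac{\Lambda(\bv;\rho)}{h(\rho,\bv)}\, .
\end{aligned}
\eeq

This is a multivariate Lagrange series \cite{Good}, in the continuous form of \cite{KKMST}. We recall how it is summed. In each term of the Leibniz expansion, draw an arrow from $c$ to the factor on which $\delta/\delta\rho(w_c)$ acts. Every vertex $c$ has exactly one outgoing arrow. The graph is thus made of trees rooted on $\Xi$, and of oriented cycles with trees attached to their vertices. Removing the root of a tree leaves a set of trees, so the sum over trees solves
\beq\label{fixed}
\rho(u)=\log\big(1+Y(u;\rho)\big)\, .
\eeq
This equation has a unique solution as a series in $e^{-LE}$, and from now on $\rho$ denotes that solution. By Taylor's formula, attaching trees to a factor in all possible ways evaluates it on this solution. The cycles of length $j$ then give $\frac1j\mathrm{Tr}\,\mathcal D^j$, where
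\beq\label{D}
\mathcal D(u,w)=\frac{Y(u)}{1+Y(u)}\Big[K(w,u)+2\,\frac{\delta\log\Lambda(u;\rho)}{\delta\rho(w)}\Big]\, ,\qquad K(w,u)=-i\partial_w\log S(w,u)\, .
\eeq
The cycles exponentiate, and $\mathcal W=\Xi[\rho]/\Det(1-\mathcal D)$. Similar trees and loops appear in the study of $g$-functions \cite{KSV}.

On the solution of (\ref{fixed}), the term $\rho\,\partial\log Y=-\partial\,\mathrm{Li}_2(-Y)$ is a total derivative and integrates to zero. Moreover, neither $\rho$ nor $\mathcal D$ depends on the bulk magnons, which enter $\Xi$ only through one-body factors. The sums over the two pairs of pants thus factorize. We obtain our main result,
\beq\label{result}
\boxed{\;\mathcal G(R)=e^{i\ell_{12}\mathcal P}\;e^{R\int du\,\rho(u)}\;\mathcal N_w^2\;\mathcal A[W_{12},W_{31}]^2\, ,\qquad
\mathcal N_w^2=\frac{H(\bz,\rho)\,H(\rho,\rho)^{1/2}}{\Det(1-\mathcal D)}\;}
\eeq
with the dressed weights
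\beq\label{W}
W_{12}(u)=\Lambda(u;\rho)\,h(u,\bz)\,h(u,\rho)\, ,\qquad
W_{31}(v)=\frac{\Lambda(v;\rho)}{h(\bz,v)\,h(\rho,v)}\, .
\eeq
The first weight is evaluated above the real line and the second below it, as in (\ref{Aseries}). Equation (\ref{result}) holds at any coupling and at every order in $e^{-\ell_{12}E}$ and $e^{-\ell_{31}E}$, up to terms exponentially small in $R$.

The quantity $\mathcal P=p(\bz)-\int\rho\,\partial E$ is the total momentum, including that of the virtual particles, and $e^{i\mathcal P}=1$ for a cyclic state. The dependence on $R$ is a pure exponential. It is insensitive to the way $L$ is divided between the bridges, and it has precisely the form of $Z(R)$. Dividing by it as in (\ref{ren}) leaves a finite limit at every order, which is (\ref{main}).

\subsection{Other states}

The $\mathfrak{sl}(2)$ sector entered only through the fact that $\Omega$ is alone in its charge sector of $V_\bz$. Consider instead a charge sector of dimension $d$, on which the transfer matrices have $d$ distinct, nonvanishing eigenvalues $T_1(u),\dots,T_d(u)$.

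The proof of (\ref{key}) is unchanged, except that $\Pi$ now has rank $d$. It splits into $d$ projectors of rank one, with eigenvalues $\Lambda_r(u;\rho)$ that deform the $T_r(u)$. Up to the Grassmann parity of the sector,
\beq
\mathcal M\equiv\sum_{r=1}^d\Lambda_r(\by;\rho)^2\,\Lambda_r(X;\rho)\, .
\eeq
So $\mathcal G(R)$ is a sum of $d$ terms of the form (\ref{result}). Each describes the exchange of one nested Bethe state, to which (\ref{main}) applies with $\Lambda\to\Lambda_r$.

A general state has independent left and right eigenvalues, and its $Y$ function contains $\Lambda_r\Lambda_s$. No term with $r\neq s$ is generated. In these sectors, the left-right selection rule found asymptotically in \cite{BCKLVZ} therefore survives all the wrapping corrections from the adjacent bridges. The possibility that wrapping might break it was raised in \cite{BGS}.

\section{Testing the formula}\label{Sect5}

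\subsection{Comparison with the L\"uscher formula}

At the leading wrapping order, the renormalized amplitude of \cite{BGK} is
\beq\label{Luscher}
B+\sum_{\alpha\cup\bar\alpha=\bz}a_{\alpha\bar\alpha}\,\big(C_1+c(\alpha)\big)\, .
\eeq
Here $B$ is the term of (\ref{Aseries}) with bare weights and one mirror magnon on each bridge, and
\beq
C_1=\int dw\,Y^\circ\Big[\frac{K(w,w)}2+\frac{\mathcal K(w,w)}{T(w)^2}\Big]\, ,\quad
c(\alpha)=i\int dw\,Y^\circ\Big[\partial_w\log h(w,\alpha)+\frac{\str_w[\cS_{w\bar\alpha}\,\partial_w\cS_{w\alpha}]}{T(w)}\Big]\, .
\eeq
The matrix kernel is $\mathcal K(w,u)=-i\str_{wu}[\cS_{uw}\cS_{u\bz}\cS_{w\bz}\,\partial_w\cS_{wu}]$, and expectation values in $\Omega$ are understood. The function $c(\alpha)$ is a sum over the roots in $\alpha$.

To compare, we need $\Lambda_1$. For one pair at $\eta=0$, the right eigenvector is $1\otimes\Omega$. By (\ref{prop2}) the left eigenvector is $\Psi\mapsto\langle\Omega|\str_w[\cS_{w\bz}\Psi]$, and their pairing is $T(w)$. First order perturbation theory and the Yang-Baxter equation give
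\beq\label{L1}
\Lambda_1(u;w)=\frac{-i\str_{wu}[\cS_{w\bz}\cS_{u\bz}\cS_{uw}\,\partial_w\cS_{wu}]}{T(w)}=\frac{\mathcal K(w,u)}{T(w)}\, .
\eeq
Hence $\frac12\mathrm{Tr}\,\mathcal D=C_1$ at this order.

At $u=z_j$ the matrix $\cS_{u\bz}$ contains a permutation, and $\mathcal K(w,z_j)=-i\str_w[\cS_{w,\bz\setminus z_j}\partial_w\cS_{wz_j}]$. The residues of $W_{31}$ at the roots $\bar\alpha$ are then corrected by the factor $1-c(\bar\alpha)=1+c(\alpha)-c(\bz)$. Using $h^2=HS$ and dropping a total derivative, we find
\beq
c(\bz)=\frac i2\int dw\,Y^\circ\,\partial_w\log H(\bz,w)-\frac i2\Phi\, ,\qquad \Phi=-L\int dw\,Y^\circ\,\partial_wE\, .
\eeq
The first term is the expansion of the factor $H(\bz,\rho)^{1/2}$ in $\mathcal N_w$. The leading wrapping term of $\mathcal N_w\mathcal A$ is therefore
\beq
B+\sum_{\alpha\cup\bar\alpha=\bz}a_{\alpha\bar\alpha}\Big(C_1+c(\alpha)+\frac i2\Phi\Big)\, .
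\eeq

This is (\ref{Luscher}) up to the overall phase $e^{i\Phi/2}$, where $\Phi$ is the sum of the wrapping phases in the Bethe equations. It was noted in Appendix A of \cite{BGK} that (\ref{Luscher}) fails to be real, and that exactly this phase would repair it. Here it follows from the regularization, with nothing to adjust. For parity symmetric states $\Phi=0$, so the four loop agreement with the gauge theory found in \cite{BGK} carries over.

\subsection{Double wrapping and the TBA}

Write $\log(Y(u;\rho)/Y^\circ(u))=\int\rho(w)\kappa_1(w,u)+\frac12\iint\rho(w)\rho(w')\kappa_2(w,w',u)+\dots$. Equations (\ref{Y}) and (\ref{L1}) give
\beq
\kappa_1=K(w,u)+\frac{2\,\mathcal K(w,u)}{T(w)T(u)}\, ,\qquad
\kappa_2=\frac{2\Lambda_2(u;w,w')}{T(u)}-\frac{2\Lambda_1(u;w)\Lambda_1(u;w')}{T(u)^2}\, .
\eeq
The solution of (\ref{fixed}) is $\rho=Y^\circ+\rho_2+\dots$, with
\beq
\rho_2(u)=-\tfrac12Y^\circ(u)^2+Y^\circ(u)\int dw\,Y^\circ(w)\,\kappa_1(w,u)\, .
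\eeq
The integral is the trace of the scattering kernel of the full S-matrix $S\,\cS\otimes\cS$. It coincides with the first correction to the $Y$ function given in \cite{BGK}, which controls the next-to-leading L\"uscher formula for the energy \cite{Bombardelli}. The exponential in (\ref{result}) thus agrees with the known $Z(R)$ through double wrapping. At the same order, and at fixed roots, the norm receives the correction
\beq
\begin{aligned}
\log\mathcal N_w^2\big|_{2}={}&\int du\,\Big[\big(\rho_2-\tfrac12Y^{\circ2}\big)\kappa_1(u,u)+i\rho_2\,\partial_u\log H(\bz,u)\Big]\\
&+\int du\,dw\,Y^\circ(u)Y^\circ(w)\Big[\kappa_2(u,w,u)+\tfrac12\kappa_1(u,w)\kappa_1(w,u)-\tfrac12\partial_u\partial_w\log H(u,w)\Big].
\end{aligned}
\eeq

At higher orders, we expect (\ref{fixed}) to be the mirror TBA with its auxiliary $Y$ functions eliminated. The following argument is heuristic and was not used above. In the Yang-Yang free energy, $\rho=\log(1+Y)$ multiplies the density of available levels. For each $SU(2|2)$ factor, that density contains $-i\partial\log\tau$, where $\tau$ is the transfer matrix of the gas of mirror magnons. Flavor states are then weighted by $\exp(-i\int\rho\,\partial\log\tau)$, which is a limit of products $\prod_c\tau(w_c-i\eta_c)/\tau(w_c)$. The sum over flavors becomes a vertex model whose crossed channel transfer matrices are our $t_u$. If the leading eigenvalue dominates in the thermodynamic limit \cite{QTM}, each magnon $u$ of the gas receives a factor $\Lambda(u;\rho)^2$, and extremizing over its density yields (\ref{Y}). The auxiliary equations of \cite{TBA} compute the same flavor sum using the string hypothesis.

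\subsection{Comparison with the all order conjecture}

The adjacent factor of \cite{BGS} is the series (\ref{Aseries}), with the same $i0$'s. Its two weights are determined from $Y$ by their product and their ratio, equations (15) and (16) of that paper. In (\ref{W}), the kernel $\partial_w\log h$ has a pole $1/(w-u)$, which the two weights avoid on opposite sides. The half residues add up to $e^{-\rho}$ in the product and cancel in the ratio, so that
\beq
e^{-LE}\,W_{12}W_{31}=\frac{Y}{1+Y}\, ,\qquad
\frac{W_{12}(u)}{W_{31}(u)}=H(\bz,u)\exp\Big[i\,\mathrm{PV}\!\!\int dw\,\rho(w)\,\partial_w\log H(w,u)\Big]\, .
\eeq
These are the two conjectured relations, with the contribution of the roots written separately.

The conjectured normalization, equation (A5) of \cite{BGS}, is a Gaussian factor times a ratio of determinants. The Gaussian is $H(\rho,\rho)^{1/2}$ on a contour that also encircles the roots, which accounts for the factors $\mu(\bz)H_<(\bz)H(\bz,\rho)$ in (\ref{main}). The denominator is the determinant of the linearized TBA divided by its two auxiliary minors. By the Schur complement formula, this is the Jacobian of the equations that remain once the auxiliary functions are eliminated. Eliminating $\rho$ in turn factorizes it as $\Det(1-\mathcal D)$ times $G$.

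Given the identification of (\ref{fixed}) with the TBA, formula (\ref{main}) is therefore the conjectured product $(\mathcal N\mathcal A)^2$. That identification concerns the spectral problem alone and does not involve hexagons.

\section{Conclusion}\label{Sect6}

We have renormalized the hexagon series for any number of magnons wrapping a non-BPS operator. The wrapping magnons behave as a gas of dipoles with density $\log(1+Y)$. Their interactions produce a Fredholm determinant and a Gaussian factor, and they affect the bulk magnons only through one-body weights. This factorization had been assumed in \cite{BGS}. It holds despite the non-diagonal scattering because the contact terms project on a single eigenvector of the transfer matrices (\ref{tdef}).

The most immediate open problem is the opposite bridge. A magnon there adds one more transfer matrix to (\ref{M}), at a crossed rapidity, which suggests that it factorizes too. However, that transfer matrix has poles at the wrapping magnons, so the contour argument of Section \ref{largeR} does not apply as it stands. We expect these poles to produce the three-bridge contact terms seen in \cite{FKLS}.

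It would also be desirable to prove the equivalence of (\ref{fixed}) with the TBA from the fusion relations of the $t_u$, and to recover the Gaudin determinant from the tube amplitude itself. Finally, the regulator can be placed on several legs at once. This may give access to structure constants with two or three non-BPS operators.

\appendix

\section{The flavor network}\label{AppA}

In this appendix we derive (\ref{M}). The matrix part of a hexagon takes one flavor index of each magnon, reverses the order of these indices with the S-matrix $\cS$, and contracts the outcome with the other indices \cite{BKV}. On the front face, the incoming indices are the left ones of $\bu$ and the right ones of $\bv$. Arrange them on a circle, with the $v$'s running from bottom to top and then the $u$'s from top to bottom.

The S-matrices of the splitting exchange neighbors on this circle. The top hexagon reverses the adjacent group $(\bv_t,\bu_t)$, and the bottom hexagon reverses $(\bu_b,\bv_b)$. The outgoing indices form a circle on which the $u$'s and $v$'s have traded places. They are the incoming indices of the back face, which brings every magnon back to its initial position. The whole network is thus the supertrace of a product of nearest neighbor exchanges on a circle.

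Unitarity and the Yang-Baxter equation are the defining relations of the affine permutation group. The product therefore depends only on how many times each line winds around the circle. On the front face, a $v$ going through the top moves by half a turn to the right, and a $u$ by half a turn to the left. The directions are reversed for the bottom hexagon, and reversed again on the back face. According to (\ref{classes}), the winding numbers are $+1$ for $P$, $-1$ for $Q$ and $0$ for $X$.

Start from the order $(P,X,Q)$. Take $P$ once around to the right, and then $Q$ once around to the left. This gives
\beq\label{Mdirect}
\mathcal M=\str_{P,X,Q}\big[\cS_{PQ}\,\cS_{XQ}\,\cS_{PQ}\,\cS_{PX}\big]\, .
\eeq
For $X=\varnothing$, this is the structure found for the wrapping terms in \cite{FKLS}, without their twists.

We now read (\ref{Mdirect}) in the crossed channel. The auxiliary space of $\Theta$ is a copy $\hat P$ of $P$. By (\ref{Sprop}) and the Yang-Baxter equation, $\cS_{\hat PP}$ is the permutation of the two copies. In components, with the grading signs implicit,
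\beq
(\Theta\Psi)^{\beta}_{\alpha}=(\cS_{PQ})^{\alpha'\beta}_{\alpha\,\beta'}\,\Psi^{\beta'}_{\alpha'}\, ,\qquad
\Big(\prod_{u\in X}t_u\,\Psi\Big)^{\beta}_{\alpha}=(\cS_{XQ})^{i\beta}_{j\beta'}\,\Psi^{\beta'}_{\alpha'}\,(\cS_{PX})^{\alpha'j}_{\alpha\,i}\, ,
\eeq
where $\alpha$, $\beta$ and $i,j$ label states of $P$, $Q$ and $X$. Composing such operators multiplies the matrices in one order on $V_Q$ and in the opposite order on $V_P$. In the trace of $\Theta^2\prod t_u$, call the two copies of $\cS_{PQ}$ $A$ and $B$. The cyclic order is then $(A,B,\cS_{XQ})$ on $V_Q$ and $(B,A,\cS_{PX})$ on $V_P$. These are the cyclic orders in $\str[B\,\cS_{XQ}\,A\,\cS_{PX}]$, which proves (\ref{M}).

A relative rotation of the two ends of the tube acts on each line according to its winding number. It therefore acts on $\mathrm{Hom}(V_P,V_Q)$ in the natural way, and fixing the charges in the tube restricts the trace to $\mathbb V$.

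\section{The cluster formula}\label{AppB}

We use the following theorem on the generalized sine kernel \cite{GSK,Slavnov}. It is Theorem 2.2 of \cite{Slavnov} in the case without poles. Let $\varphi$ and $\log g$ be holomorphic in a strip around the real line, with $\varphi$ decaying fast enough for the trace below to exist and $\log g(k)=o(k)$. Set $\tilde g(k)=e^{iRk}g(k)$ and
\beq\label{V}
V(k,k')=\frac{\varphi(k)}{\tilde g(k)}\,\frac{\tilde g(k)-\tilde g(k')}{2\pi i\,(k-k')}\, .
\eeq
Then, for small $\gamma$ and up to terms exponentially small in $R$,
\beq\label{Szego}
\log\det(1+\gamma V)=\int\frac{dk}{2\pi}\,\big(R-i\partial_k\log g\big)\,\sigma(k)-\mathrm{PV}\!\!\int\frac{dk\,dk'}{(2\pi)^2}\,\frac{\sigma(k)\sigma(k')}{(k-k')^2}\, ,
\eeq
where $\sigma=\log(1+\gamma\varphi)$. The kernel (\ref{V}) differs from that of \cite{Slavnov} by a conjugation. The $i0$ used there is equivalent to the principal value, because the integrand is symmetric.

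Consider first one species and a factorized function $F=\prod_i\gamma f(x_i)\prod_jg(y_j)$. Since $\Delta=(\det\frac1{x_i-y_j})^2$, Andr\'eief's identity turns the sum over $n$ of the left hand side of (\ref{cluster}) into $\det(1+\gamma V)$, with
\beq
V(x,x')=-\frac{e^{-iRx}f(x)}{2\pi}\int_{\mathbb R-i0}\frac{dy}{2\pi}\,\frac{\tilde g(y)}{(x-y)(x'-y)}\, ,
\eeq
where $x,x',y$ are momenta. We push the $y$ contour to the upper edge of the strip, where it is exponentially small. The two residues give (\ref{V}) with $\varphi=fg$.

On the right hand side of (\ref{cluster}), we have $F\equiv\prod_c(\gamma\varphi(w_c))^{n_c}\exp(-i\eta_c\,\partial\log g(w_c))$. The sums over $n_c$ give $\prod_c\sigma(w_c)$. The sum over $N$ is then the Taylor series in $\sigma$ of the exponential of (\ref{Szego}). Comparing the coefficients of $\gamma^n$ proves (\ref{cluster}) for factorized $F$. With several species, both generating functions are products over the species.

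The general case follows by linearity. Substitute $f=\sum_is_if_i$ and $g=1+\sum_js'_jg_j$, and extract the coefficient of $\prod_is_is'_i$. This proves (\ref{cluster}) for the symmetrization of any product $\prod_if_i(x_i)g_i(y_i)$. Now write $F=\prod_i\chi(x_i)\,\tilde F$, where $\chi$ is a Gaussian wide enough for $\tilde F$ to be still rapidly decreasing. Cauchy's formula on the two edges of the strip expresses $F$ as an absolutely convergent superposition of such products, with $f_i=\chi(x)/(\zeta_i-x)$ and $g_j=1/(\zeta'_j-y)$. These functions are bounded in a narrower strip uniformly in $\zeta_i$ and $\zeta_j'$, so the error terms remain exponentially small after the superposition.

\section{Removing the invertibility assumption}\label{AppC}

The proof of (\ref{key}) assumed that $t'_{w_c}$ is invertible. To remove this assumption, insert a twist $\theta$ from the Cartan torus of $SU(2)\times SU(2)$ under the supertrace in (\ref{tdef}). Since $\theta\otimes\theta$ commutes with $\cS$, the twisted transfer matrices still commute and still obey (\ref{prop1}) and (\ref{prop2}), with $\theta$ inserted.

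Continue the auxiliary magnon $u$ to the real kinematics and send its spin chain momentum to zero. At this point $\cS_{uq}$ acts trivially on $V_q$, and on $V_u$ as an invertible diagonal matrix made of the string frame factors \cite{Beisert,ALT}. Hence $t'_u$ is a multiple of the identity. The coefficient is a nonzero Laurent polynomial in $\theta$, because the top component of $V_u$ is the only state with its weight.

The function $\det t'_{w_c}$ is therefore meromorphic in $(w_c,\theta)$ and not identically zero. The invertibility assumption, and with it (\ref{key}), holds on a dense set of values of $(w_1,\dots,w_N,\theta)$.

Equation (\ref{key}) states that finitely many Taylor coefficients of $(1-\Pi)\Theta^2$ vanish. The projector $\Pi$ requires only $T(w_c)\neq0$ and is analytic near $\theta=1$. These coefficients are thus continuous, and they vanish at $\theta=1$ for all $w_c$.

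\begin{thebibliography}{99}

\bibitem{BJ} Z.~Bajnok and R.~A.~Janik, Nucl.\ Phys.\ B \textbf{807} (2009) 625, arXiv:0807.0399.

\bibitem{TBA} D.~Bombardelli, D.~Fioravanti and R.~Tateo, arXiv:0902.3930; N.~Gromov, V.~Kazakov, A.~Kozak and P.~Vieira, arXiv:0902.4458; G.~Arutyunov and S.~Frolov, arXiv:0903.0141.

\bibitem{QSC} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, \emph{Quantum spectral curve for planar $\mathcal N=4$ super-Yang-Mills theory}, arXiv:1305.1939.

\bibitem{BKV} B.~Basso, S.~Komatsu and P.~Vieira, \emph{Structure constants and integrable bootstrap in planar $\mathcal N=4$ SYM theory}, arXiv:1505.06745.

\bibitem{BGKV} B.~Basso, V.~Gon\c calves, S.~Komatsu and P.~Vieira, \emph{Gluing hexagons at three loops}, arXiv:1510.01683.

\bibitem{BGK} B.~Basso, V.~Gon\c calves and S.~Komatsu, \emph{Structure constants at wrapping order}, JHEP \textbf{05} (2017) 124, arXiv:1702.02154.

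\bibitem{BCF} B.~Basso, J.~Caetano and T.~Fleury, \emph{Hexagons and correlators in the fishnet theory}, arXiv:1812.09794.

\bibitem{BGS} B.~Basso, A.~Georgoudis and A.~Klemenchuk Sueiro, \emph{Structure constants of short operators in planar $\mathcal N=4$ SYM theory}, Phys.\ Rev.\ Lett.\ \textbf{130} (2023) 131603, arXiv:2207.01315.

\bibitem{EGG} S.~Ekhammar, A.~Georgoudis and N.~Gromov, \emph{Structure constants of planar $\mathcal N=4$ SYM at any coupling}, arXiv:2611.21843.

\bibitem{FKLS} G.~Ferrando, S.~Komatsu, G.~Lefundes and D.~Serban, \emph{Exact three-point functions in $\mathcal N=2$ superconformal field theories: integrability vs.\ localization}, arXiv:2503.07295.

\bibitem{Btalk} B.~Basso, talk at IGST 2022, as reported in \cite{FKLS}.

\bibitem{QTM} M.~Suzuki, Phys.\ Rev.\ B \textbf{31} (1985) 2957; A.~Kl\"umper, Z.\ Phys.\ B \textbf{91} (1993) 507.

\bibitem{KKMST} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Algebraic Bethe ansatz approach to the asymptotic behavior of correlation functions}, arXiv:0808.0227.

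\bibitem{KMS} K.~K.~Kozlowski, J.~M.~Maillet and N.~A.~Slavnov, \emph{Long-distance behavior of temperature correlation functions in the one-dimensional Bose gas}, arXiv:1011.3149.

\bibitem{Beisert} N.~Beisert, \emph{The analytic Bethe ansatz for a chain with centrally extended $\mathfrak{su}(2|2)$ symmetry}, arXiv:nlin/0610017.

\bibitem{ALT} G.~Arutyunov, M.~de Leeuw and A.~Torrielli, \emph{The bound state S-matrix for $AdS_5\times S^5$ superstring}, arXiv:0902.0183.

\bibitem{JKKS} Y.~Jiang, S.~Komatsu, I.~Kostov and D.~Serban, J.\ Phys.\ A \textbf{49} (2016) 174007, arXiv:1506.09088; J.\ Phys.\ A \textbf{49} (2016) 454003, arXiv:1604.03575.

\bibitem{Good} I.~J.~Good, Proc.\ Cambridge Philos.\ Soc.\ \textbf{56} (1960) 367.

\bibitem{KSV} I.~Kostov, D.~Serban and D.-L.~Vu, \emph{Boundary TBA, trees and loops}, arXiv:1809.05705.

\bibitem{BCKLVZ} B.~Basso, F.~Coronado, S.~Komatsu, H.~T.~Lam, P.~Vieira and D.-l.~Zhong, \emph{Asymptotic four point functions}, arXiv:1701.04462.

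\bibitem{Bombardelli} D.~Bombardelli, \emph{A next-to-leading L\"uscher formula}, arXiv:1309.4083.

\bibitem{GSK} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Riemann-Hilbert approach to a generalized sine kernel and applications}, arXiv:0805.4586.

\bibitem{Slavnov} N.~A.~Slavnov, \emph{Integral operators with the generalized sine-kernel on the real axis}, arXiv:1005.5047.

\end{thebibliography}

\end{document}
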